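\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\usepackage[margin=80pt]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{ques}[thm]{Question}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\Ver}{\mathsf{Ver}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fosp}{\mathfrak{osp}}
\newcommand{\fpsl}{\mathfrak{psl}}
\newcommand{\fpsq}{\mathfrak{psq}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
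\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}
\title{Simple Lie algebras of bounded length in the Verlinde category}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{tocdepth}{1}

\begin{abstract}
We prove that a simple Lie algebra of length $\ell$ in the Verlinde category $\Ver_p$ is the restriction of a simple Lie superalgebra whenever $p>72\ell^2$, which answers a question of Newton in this range. For the same primes we determine the simple Lie algebras with non-zero Killing form and the linearly reductive ones. For each $\ell$ and all sufficiently large $p$ we obtain a complete classification. The main tool is an uncertainty principle for $6j$-symbols.
\end{abstract}

\maketitle
\tableofcontents

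\section*{Introduction}

Fix an algebraically closed field $\bk$ of characteristic $p\geq5$. The Verlinde category $\Ver_p$ is obtained from the tilting modules of $\SL_2$ by semisimplification, and has simple objects $L_0,\dots,L_{p-2}$. It receives a fibre functor from every Frobenius exact symmetric tensor category of moderate growth \cite{CEO1}, and its affine group schemes of finite type are described by Harish-Chandra pairs \cite{Ve}. This makes the classification of simple Lie algebras in $\Ver_p$ a basic problem about tensor categories in positive characteristic.

Examples are produced by restriction, as in \cite{Kan}. A Lie superalgebra $\fs$ on which $\SL_2$ acts, making it a tilting module, has an image $F(\fs)$ in $\Ver_p$. For the Lie algebra of a simple algebraic group $G$ and an action given by $\phi:\SL_2\to G$, this image is denoted $\Lie_p(G,\phi)$, or $\Lie_p(G)$ if $\phi$ is principal. Newton \cite{Ne} studies \emph{based} Lie algebras, those on which the canonical action of the Lie algebra $L_2$ is inner. His main theorem says that a based Lie algebra has the form $\Lie_p(G,\phi)$ if it is simple of length at most $3$ and is not a super vector space, or if it is a subalgebra of some $\Lie_p(G')$. He also reports a computer search in length $4$ for $p\leq67$, and asks whether all simple based Lie algebras are restrictions of simple Lie superalgebras \cite[Question~2]{Ne}.

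Our main theorem treats every length, and does not assume that the Lie algebra is based. Define the \textbf{size} of $L_m$ to be $|L_m|=\min(m,p-2-m)$.

\begin{thm}\label{ThmMain}
Let $\fg$ be a simple Lie algebra of length $\ell$ in $\Ver_p$, and let $n\leq\ell$ be the number of isomorphism classes of simple summands of its underlying object.
\begin{enumerate}[label=(\alph*)]
\item Every simple summand of $\fg$ has size less than $\min(36\ell^2,54n^4)$.
\item If $p>\min(72\ell^2,162n^4)$, then $\fg\cong F(\fs)$ for a finite-dimensional simple Lie superalgebra $\fs$ with an action of $\SL_2$ whose weights are at most $(p-3)/2$. The superalgebra and the action are unique up to isomorphism, and $\fg$ is based if and only if the action comes from a morphism $\fsl_2\to\fs$.
\end{enumerate}
\end{thm}

Thus Newton's question has a positive answer when $p>72\ell^2$. It also has a positive answer when $p>162n^4$, however large the multiplicities are. The next theorem identifies $\fs$.

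\begin{thm}\label{ThmList}
Let $\fg$, $\ell$ and $n$ be as in Theorem~\ref{ThmMain}.
\begin{enumerate}[label=(\alph*)]
\item If $p>\min(72\ell^2,162n^4)$ and the Killing form of $\fg$ is non-zero, then $\fg$ is isomorphic to some $\Lie_p(G,\phi)$, or to a restriction of one of the Lie superalgebras $G(3)$ and $F(4)$.
\item If $p>72\ell^2$ and $\fg$ is a linearly reductive Lie algebra in $\Ver_p^+$, then $\fg\cong\Lie_p(G)$ for a simple algebraic group $G$.
\item There is a number $p_0(\ell)$ such that, for $p\geq p_0(\ell)$, the simple Lie algebras of length $\ell$ in $\Ver_p$ are exactly the $F(\fs)$ where $\fs$ is the reduction modulo $p$ of a complex simple Lie superalgebra with an $\SL_2$-action having $\ell$ irreducible summands. Here the parameter of $D(2,1;\alpha)$ ranges over $\bk\setminus\{0,-1\}$.
\end{enumerate}
\end{thm}

The conclusion of (b) is the one predicted by \cite[Conjecture~4.1]{CEO2}. It cannot hold for all $p$, because of Newton's counterexample $\Lie_{29}(E_8,a_1)$ of length $3$. Since subalgebras of $\Lie_p(G')$ are linearly reductive, (b) replaces the embedding assumed in Newton's theorem by an intrinsic condition. Part (c), with Kac's list \cite{Kac}, is a complete classification for large $p$. For instance, it shows that the length $4$ list in \cite[\S6]{Ne} is complete for large $p$, and that the non-based examples all come from $\fpsl(2|2)$.

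We do not settle Newton's question for the remaining primes, so the results of \cite{Ne} for small $p$ are not recovered here. We also give no explicit value of $p_0(\ell)$. Sizes can grow linearly with $\ell$ (Remark~\ref{RemSharp}), and we do not know whether they can grow faster:

\begin{ques}
Can the bound in Theorem~\ref{ThmMain}(a) be replaced by a linear function of $\ell$?
\end{ques}

As in \cite[\S4.2]{CEN} and \cite{Ne}, we regard the Jacobi identity as a linear relation among $6j$-symbols. Those papers evaluate the symbols explicitly. We show instead that a relation with few terms can only occur in a multiplicity space of small dimension. This is an analogue of the uncertainty principle of \cite{DS}, and its proof uses the algebra of intermediate Casimir operators, known from \cite{GZ} as the Racah algebra. Theorem~\ref{ThmList}(b) also relies on the cohomology theorem of Etingof and Hu \cite{EH}.

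Section~\ref{SecLabels} fixes notation and gives a criterion for lifting to a Lie superalgebra. The uncertainty principle is proved in Section~\ref{SecUncertainty}, and Theorem~\ref{ThmMain} in Section~\ref{SecBound}. Parts (a) and (b) of Theorem~\ref{ThmList} are proved in Section~\ref{SecKilling}. Section~\ref{SecLarge} contains part (c) and its consequences.

\section{Labels and lifts}\label{SecLabels}

Lie algebras in this paper have finite length. We only use antisymmetry and the Jacobi identity; for simple Lie algebras the PBW property follows from these \cite[\S2]{ACEOPS}.

\subsection{Labels} Put $q=p-2$. For $0\leq m\leq q$, let $V_m$ be the simple $\SL_2$-module of highest weight $m$, whose image in $\Ver_p$ is $L_m$. The $L_m$ are self-dual, and those with $m$ even generate $\Ver_p^+$. We have $L_a\otimes L_b\cong\bigoplus_{c\in I(a,b)}L_c$, where
\[I(a,b)=\{|a-b|,\,|a-b|+2,\dots,\tau(a,b)\},\qquad\tau(a,b)=\min(a+b,\,2q-a-b).\]
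The object $\bar\unit=L_q$ is an odd line, and $L_m\otimes\bar\unit\cong L_{q-m}$. For simple $Z$, we write $Z\prec X$ if $Z$ is isomorphic to a summand of $X$.

We call $m$ and $q-m$ the two \textbf{labels} of $L_m$. They have opposite parity, and the smaller one is the size. If $\unit\prec L_{m_1}\otimes\cdots\otimes L_{m_r}$, then $\sum m_i$ is even. Any other choice of labels with even sum amounts to tensoring an even number of the factors with $\bar\unit$, which does not change the product. This gives the first two of the following facts about simple objects, and the third is immediate. Lower case letters denote labels of the corresponding objects.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} If $Z\prec X\otimes Y$ and $x+y+z$ is even, then $z\in I(x,y)$. In particular $|x-y|\leq z\leq x+y$.
\item\label{L2} If $\Hom(U\otimes W\otimes X\otimes Y,\unit)$ is non-zero and $u+w+x+y$ is even, then its dimension is the cardinality of $I(u,w)\cap I(x,y)$.
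\item\label{L3} We have $\tau(x,y)\geq|X|+|Y|$. Changing one argument of $\tau$ by $d$ changes its value by at most $|d|$.
\end{enumerate}

\subsection{Restriction of Lie superalgebras} Let $F$ be the symmetric monoidal functor from $\mathbb Z/2$-graded tilting modules to $\Ver_p$ which semisimplifies, and then tensors the image of the odd part with $\bar\unit$. A module with weights at most $q$ is a direct sum of copies of $V_0,\dots,V_q$, so $F$ is faithful on supermodules with weights at most $q$. Call a supermodule \textbf{small} if its weights are at most $(p-3)/2$. Then $F$ is an equivalence of abelian categories from small supermodules to $\Ver_p$.

The Lie algebra $L_2=F(\fsl_2)$ acts canonically on every object. On $F(E)$, this action is the image of the action of $\fsl_2$ on $E$. A Lie algebra $\fg$ is \textbf{based} if the canonical action on $\fg$ is the adjoint action through a Lie algebra morphism $L_2\to\fg$, see \cite[\S2]{Ne}.

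\begin{prop}\label{PropLift}
Let $p\geq7$ and let $\fg$ be a simple Lie algebra in $\Ver_p$. Suppose that $|X|+|Y|+|Z|<q$ for all simple subobjects $X,Y,Z\subseteq\fg$ with $Z\subseteq[X,Y]$. Then $\fg\cong F(\fs)$ for a simple Lie superalgebra $\fs$ with a small $\SL_2$-action, unique up to isomorphism. Moreover, $\fg$ is based if and only if the action comes from a morphism $\fsl_2\to\fs$.
\end{prop}

\begin{proof}
Write $\fg=F(\fs)$ with $\fs$ a small supermodule, and decompose $\fs$ into simples. Consider a non-zero component $X\otimes Y\to Z$ of the bracket, where $X,Y,Z$ have sizes $x,y,z$. If an odd number of $X,Y,Z$ came from $\fs_{\bar1}$, we would have $L_{q-z}\prec L_x\otimes L_y$, and so $x+y+z\geq q$. Hence the number is even, and the component lifts to an even morphism of supermodules. This defines a bracket on $\fs$.

Both $\fs\otimes\fs$ and $\fs\otimes\fs^*$ have weights at most $p-3$. Therefore $F$ is injective on $\Hom(\fs^{\otimes2},\fs)$ and on $\Hom(\fs^{\otimes3},\fs)\cong\Hom(\fs^{\otimes2},\fs\otimes\fs^*)$. So the lift is unique, and it satisfies antisymmetry and the Jacobi identity. Isomorphisms of Lie algebras lift for the same reason.

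The only $\SL_2$-stable ideals of $\fs$ are $0$ and $\fs$. Hence the centre of $\fs$ is zero and $\fs$ is the sum of its minimal ideals. So $\fs$ is a direct sum of finitely many simple ideals. The connected group $\SL_2$ preserves each of them, so there is only one.

Finally, $\fsl_2\cong V_2$ is small, so morphisms $L_2\to\fg$ correspond to equivariant maps $\fsl_2\to\fs$. The last claim follows from faithfulness.
\end{proof}

Conversely, the same faithfulness shows that $F(\fs)$ is simple whenever $\fs$ is simple and small.

\section{An uncertainty principle}\label{SecUncertainty}

\subsection{Channels} Let $X_0,X_1,X_2,X_3$ be simple objects of $\Ver_p$, and put
\[H=\Hom(X_0\otimes X_1\otimes X_2\otimes X_3,\unit).\]
Let $\{i,j,k\}=\{1,2,3\}$. Decomposing $X_0\otimes X_i$ into simples splits $H$ into lines, one for each common summand of $X_0\otimes X_i$ and $X_j\otimes X_k$. Decomposing $X_j\otimes X_k$ gives the same lines. We call this splitting \textbf{channel $i$}. The transition matrices between channels consist of $6j$-symbols.

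\begin{prop}\label{PropUncertainty}
Let $v_1,v_2,v_3\in H$, not all zero, satisfy $v_1+v_2+v_3=0$. If $v_i$ has at most $a_i$ non-zero components in channel $i$, then
\[\dim H\leq2(a_1a_2+a_1a_3+a_2a_3).\]
\end{prop}

\begin{proof}
Tensoring both $X_0$ and $X_i$ with $\bar\unit$ preserves $H$ and its three channels. So we may assume that $X_i=L_{m_i}$ with $m_i\leq(p-3)/2$ for $i=1,2,3$. We identify $H$ with $\Hom(X_1\otimes X_2\otimes X_3,X_0)$. Let $\cU$ be the universal enveloping algebra of $\fsl_2$, and put $R=(\cU^{\otimes3})^{\SL_2}$.

\emph{Step 1: $H$ is a simple right $R$-module.} Let $m\leq(p-3)/2$ and $0\leq j\leq m$. The $\SL_2$-submodule of $\cU$ generated by the highest weight vector $e^j$ is isomorphic to $V_{2j}$. It has non-zero image in $\End(V_m)$, since $e^j$ is non-zero on $V_m$. By counting dimensions, the sum of these submodules maps isomorphically onto $\End(V_m)$. Thus $\cU\to\End(V_m)$ has an equivariant section, and the first of the maps
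\[R\to\End_{\SL_2}(V_{m_1}\otimes V_{m_2}\otimes V_{m_3})\to\End(X_1\otimes X_2\otimes X_3)\]
is surjective. The second is surjective because semisimplification is full. The last algebra acts irreducibly on $H$.

\emph{Step 2: generators of $\gr R$.} Take an orthonormal basis $J_1,J_2,J_3$ of $\fsl_2$, and write $J_a^{(i)}$ for $J_a$ in the $i$-th tensor factor. The algebra $R$ contains
\[t_{ij}=\sum_aJ_a^{(i)}J_a^{(j)}\quad(1\leq i,j\leq3),\qquad D=\sum_{\pi\in S_3}\operatorname{sgn}(\pi)J_{\pi(1)}^{(1)}J_{\pi(2)}^{(2)}J_{\pi(3)}^{(3)}.\]
Give $R$ the PBW filtration $R_{\leq d}$, so that $\gr R\subseteq\mathrm{Sym}(\fsl_2^{\oplus3})^{\SL_2}$. The group $\SL_2$ acts on $\fsl_2$ through $\SO_3$. In characteristic not $2$, the $\SO_3$-invariants of three vectors are generated by their inner products and their determinant \cite[\S5]{DP}. These are the symbols $\bar t_{ij}$ and $\bar D$. Since $\bar D^2=\det(\bar t_{ij})$, we get
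\begin{equation}\label{EqnGrR}
\gr R=\bk[\bar t_{ij}]+\bk[\bar t_{ij}]\,\bar D.
\end{equation}

\emph{Step 3: relations in $\gr H$.} Filter $H$ by $H_{\leq d}=\sum_iv_iR_{\leq d}$. This filtration is exhaustive by Step 1. So $\gr H$ has the same dimension as $H$, and it is generated over $\gr R$ by the classes $\bar v_i$ of degree $0$.

Each $t_{ii}$ is a Casimir operator and acts on $H$ by a scalar. The total Casimir operator $\sum_{i,j}t_{ij}$ also acts by a scalar, namely its eigenvalue on $X_0$. Hence $\bar t_{ii}$ and $\bar t_{23}+\bar t_{13}+\bar t_{12}$ annihilate $\gr H$. We may therefore regard $\gr H$ as a module over
\[P=\bk[x_1,x_2,x_3]/(x_1+x_2+x_3),\]
with $x_i$ acting as $\bar t_{jk}$ for $\{i,j,k\}=\{1,2,3\}$. By \eqref{EqnGrR} we have $\gr H=H'+H'\bar D$, where $H'=\sum_i\bar v_iP$.

The Casimir operator $t_{jj}+t_{kk}+2t_{jk}$ acts by a scalar on each summand of $V_{m_j}\otimes V_{m_k}$. So $t_{jk}$ acts by a scalar on each line of channel $i$, and $v_i$ is annihilated by a monic polynomial of degree $a_i$ in $t_{jk}$. Thus $\bar v_ix_i^{a_i}=0$.

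\emph{Step 4: counting.} We have $\bar v_1+\bar v_2+\bar v_3=0$. So $H'/\bar v_3P$ is cyclic and annihilated by $x_1^{a_1}$ and $x_2^{a_2}$, while $\bar v_3P$ is annihilated by $x_3^{a_3}$ and $x_1^{a_1}x_2^{a_2}$. Two coprime forms of degrees $d,d'$ in two variables generate an ideal of codimension $dd'$. Hence $\dim H'\leq a_1a_2+a_3(a_1+a_2)$, and $\dim H\leq2\dim H'$.
\end{proof}

\section{Bounding the summands of a simple Lie algebra}\label{SecBound}

Let $\fg$, $\ell$ and $n$ be as in Theorem~\ref{ThmMain}. We will use the Jacobi identity to move from one non-zero component of the bracket to another, with Proposition~\ref{PropUncertainty} limiting the effect of each move on the labels.

\subsection{Leading triples}\label{SecLeading} Consider the $\fg$-modules $A=\fg^*$ and $B=C=\fg$. They are irreducible, and their underlying objects are isomorphic. Let $\omega:A\otimes B\otimes C\to\unit$ be the non-zero invariant form $\omega(f,x,y)=f([x,y])$. For simple subobjects $Y\subseteq\fg$, $U\subseteq A$, $W\subseteq B$ and $Z'\subseteq C$, invariance is an identity
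\begin{equation}\label{EqnThree}
\omega(YU,W,Z')+\omega(U,YW,Z')+\omega(U,W,YZ')=0
\end{equation}
in $\Hom(Y\otimes U\otimes W\otimes Z',\unit)$. Write $N(Y,U,W,Z')$ for the dimension of this space. The first term of \eqref{EqnThree} vanishes on every summand of $Y\otimes U$ which does not occur in $A$. So it has at most $n$ non-zero components in the channel given by $Y\otimes U$. The other two terms behave in the same way in the other two channels. By Proposition~\ref{PropUncertainty},
\begin{equation}\label{EqnCrude}
N(Y,U,W,Z')\leq6n^2\quad\text{if some term of \eqref{EqnThree} is non-zero.}
\end{equation}

Choose a simple subobject $A^0\subseteq A$, and define $A_0=A^0$ and $A_{i+1}=A_i+\fg A_i$. This filtration is exhaustive because $A$ is irreducible. Let $A^i$ be a complement of $A_{i-1}$ in $A_i$. Then $A=\bigoplus_iA^i$, and the action followed by projection gives an epimorphism $\fg\otimes A^i\to A^{i+1}$. Decompose $B$ and $C$ in the same way, starting from simple subobjects $B^0$ and $C^0$.

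Let $d$ be the least value of $i+j+k$ for which $\omega$ is non-zero on $A^i\otimes B^j\otimes C^k$. A \textbf{leading triple} consists of simple subobjects $U\subseteq A^i$, $W\subseteq B^j$, $Z\subseteq C^k$ such that $i+j+k=d$ and $\omega(U,W,Z)\neq0$. In particular $Z\prec U\otimes W$.

A \textbf{step} from a leading triple $(U,W,Z)$ to a leading triple $(U',W',Z')$ is a simple object $Y$ such that $Z\prec Y\otimes Z'$ and
\[\text{either}\quad U'\prec Y\otimes U,\ W'=W,\qquad\text{or}\quad U'=U,\ W'\prec Y\otimes W.\]
The \textbf{cost} of the step is $N(Y,U,W,Z')$.

\begin{lemma}\label{LemWalk}
From any leading triple there is a sequence of steps to a leading triple with third term $C^0$, such that each step costs at most $6n^2$ and the total cost is at most $6\ell^2$. The same holds with the roles of $A$, $B$ and $C$ permuted.
\end{lemma}

\begin{proof}
Let $\alpha_i,\beta_j,\gamma_k$ be the lengths of $A^i,B^j,C^k$, and let $(U,W,Z)$ be a leading triple with degrees $(i,j,k)$, where $k>0$. For simple subobjects $Y\subseteq\fg$ and $Z'\subseteq C^{k-1}$, consider the projection of $YZ'$ to $C^k$. These projections together span $C^k$. So one of them contains a subobject $\tilde Z\cong Z$ with $\omega(U,W,\tilde Z)\neq0$. Fix the corresponding $Y$ and $Z'$, and note that $Z\prec Y\otimes Z'$.

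By minimality of $d$, the three terms of \eqref{EqnThree} are unchanged if we project $YU$, $YW$ and $YZ'$ to $A^{i+1}$, $B^{j+1}$ and $C^k$ respectively. The third term is therefore non-zero, and so is at least one of the other two. If the first term is non-zero, then the projection of $YU$ to $A^{i+1}$ has a simple subobject $U'$ with $\omega(U',W,Z')\neq0$, and $Y$ is a step to $(U',W,Z')$. If the second term is non-zero, we similarly get a step to some $(U,W',Z')$.

The cost is at most $6n^2$ by \eqref{EqnCrude}. The three terms have at most $\alpha_{i+1}$, $\beta_{j+1}$ and $\gamma_k$ non-zero components in their channels, so by Proposition~\ref{PropUncertainty} the cost is also at most
\[2(\alpha_{i+1}\beta_{j+1}+\alpha_{i+1}\gamma_k+\beta_{j+1}\gamma_k).\]
Repeat until $k=0$. Each step lowers $k$ by one and preserves $i+j+k$. So none of the pairs $(i,j)$, $(i,k)$, $(j,k)$ occurs twice. Since $\sum\alpha_i=\sum\beta_j=\sum\gamma_k=\ell$, the total cost is at most $6\ell^2$. The argument is symmetric in $A$, $B$ and $C$.
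\end{proof}

\subsection{Clearance} Suppose $Z\prec U\otimes W$, and choose labels $u,w,z$ with even sum. Their \textbf{clearance} is
\[c=\tfrac12\bigl(\tau(u,w)-z\bigr),\]
which is the number of elements of $I(u,w)$ greater than $z$.

\begin{lemma}\label{LemClear}
Suppose also that $Z\prec Y\otimes Z'$ for simple objects $Y,Z'$, and that $c\geq N$, where $N=N(Y,U,W,Z')$. Then $Y$ and $Z'$ have labels $y,z'$, with $y+z'+z$ even, such that
\begin{equation}\label{EqnStepZ}
y+z'\leq z+2N-2,\qquad z'\leq z+N-1.
\end{equation}
If $Y$ is a step from $(U,W,Z)$ to $(U',W',Z')$, then $U'$ and $W'$ have labels $u',w'$, with $u'+w'+z'$ even, such that the new clearance $c'$ satisfies
\begin{equation}\label{EqnStepC}
|u'-u|+|w'-w|\leq y,\qquad c'\geq c-N+1.
\end{equation}
\end{lemma}

\begin{proof}
Choose labels with $y+z'+z$ even. Replacing $(y,z')$ by $(q-y,q-z')$ if necessary, we may assume $y+z'\leq q$, so that $\tau(y,z')=y+z'$. If $y+z'\geq z+2N$, then by \ref{L1} the $N+1$ numbers $z,z+2,\dots,z+2N$ lie in $I(u,w)\cap I(y,z')$, contradicting \ref{L2}. This proves the first inequality in \eqref{EqnStepZ}. Adding $z'\leq y+z$ to it gives the second.

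For \eqref{EqnStepC}, assume by symmetry that $W'=W$. Put $w'=w$, and let $u'$ be the label of $U'$ which makes $u'+w+z'$ even. Then $u'+u+y$ is even, so $|u'-u|\leq y$ by \ref{L1}. By \ref{L3},
\[2c'\geq\tau(u,w)-y-z'=2c-(y+z'-z)\geq2(c-N+1).\qedhere\]
\end{proof}

\subsection{Proof of Theorem~\ref{ThmMain}} Let $M$ be the largest size of a summand of $\fg$. Let $\sigma$ be the largest value of $|X|+|Y|$ over simple subobjects $X,Y\subseteq\fg$ with $[Y,X]\neq0$, and let $X_*,Y_*$ attain it. The centre of $\fg$ is zero, so $M\leq\sigma$. In Section~\ref{SecLeading}, take $A^0$ to have size $M$, and take $B^0=C^0$ to be a simple subobject of $[Y_*,X_*]$. Use the same decomposition for $B$ and $C$.

Lemma~\ref{LemWalk}, applied to $A$, gives a leading triple $(U_0,W_0,Z_0)$ with $U_0=A^0$. By antisymmetry we may swap $W_0$ and $Z_0$, so we assume $|Z_0|\leq|W_0|$. Put $z_0=|Z_0|$, and choose labels $u_0,w_0$ making the sum even. Since $[W_0,Z_0]\neq0$, and by \ref{L3}, we have
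\begin{equation}\label{EqnStart}
z_0\leq\sigma/2,\qquad2c_0\geq M+|W_0|-|Z_0|\geq M.
\end{equation}

Lemma~\ref{LemWalk}, applied to $C$, now gives leading triples $(U_j,W_j,Z_j)$ for $0\leq j\leq s$, with $Z_s=C^0$. Let $N_0,\dots,N_{s-1}$ be the costs of the steps, and put $N_s=N(Y_*,U_s,W_s,X_*)$. Since $Z_s\subseteq[Y_*,X_*]$, the form $\omega(U_s,W_s,Y_*X_*)$ is non-zero. Hence $N_s\leq6n^2$ by \eqref{EqnCrude}.

As long as $c_j\geq N_j$, Lemma~\ref{LemClear} provides a label $y_j$ for the next step and labels $u_{j+1},w_{j+1},z_{j+1}$ for the next triple, with clearance $c_{j+1}$. If $c_j\geq N_j$ holds for all $j\leq s$, then we can also apply \eqref{EqnStepZ} to $Z_s\prec Y_*\otimes X_*$, and obtain
\begin{equation}\label{EqnEnd}
\sigma\leq z_s+2N_s-2.
\end{equation}

\emph{The bound in terms of $\ell$.} Put $T=6\ell^2$, and suppose that $M\geq4T$. Then $c_0\geq2T$ by \eqref{EqnStart}. By induction using \eqref{EqnStepC},
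\[c_j\geq2T-\sum_{i<j}N_i\geq T\geq N_j\quad\text{for all }j\leq s.\]
By \eqref{EqnStepZ} and \eqref{EqnStart} we have $z_s\leq\sigma/2+T$, and then \eqref{EqnEnd} gives $\sigma\leq6T-4$. We have shown that
\[\text{either}\quad M\leq4T-1,\qquad\text{or}\quad M\leq\sigma\leq6T-4.\]
In both cases $M<36\ell^2$. Also, simple subobjects with $Z\subseteq[X,Y]$ satisfy
\begin{equation}\label{EqnPerimeter}
|X|+|Y|+|Z|\leq\min(3M,2\sigma)\leq72\ell^2-3.
\end{equation}

\emph{The bound in terms of $n$.} Now put $T=6n^2$, and suppose for a contradiction that $M\geq9n^2T$. We show by induction that $c_j\geq T$ for all $j\leq s$. Assume this for all indices below $j$, so that labels are defined up to index $j$.

The labels of summands of $\fg$ form a set with at most $2n$ elements. For any sequence in this set, erasing loops shows that the difference between a term and an earlier term is a sum of at most $2n-1$ of the consecutive differences between them. Applied to the $z_i$, this and \eqref{EqnStepZ} give
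\begin{equation}\label{EqnLoop}
z_{i'}-z_i\leq(2n-1)T\quad\text{for }i\leq i'\leq j.
\end{equation}
Applied to the $u_i$ and the $w_i$, together with \eqref{EqnStepC}, it gives a set $S\subseteq\{0,\dots,j-1\}$ with at most $4n-2$ elements such that $|u_j-u_0|+|w_j-w_0|\leq\sum_{i\in S}y_i$. Since $y_i\leq z_i-z_{i+1}+2T$, it follows from \ref{L3} that
\[2(c_0-c_j)\leq z_j-z_0+\sum_{i\in S}y_i\leq2T|S|+\sum_{i<j,\ i\notin S}(z_{i+1}-z_i).\]
The last sum runs over at most $4n-1$ intervals of consecutive indices, and each interval contributes at most $(2n-1)T$ by \eqref{EqnLoop}. Thus
\[2(c_0-c_j)\leq(2n-1)(4n+3)T\leq(9n^2-2)T.\]
As $2c_0\geq9n^2T$, we get $c_j\geq T$, which completes the induction.

Now \eqref{EqnStart}, \eqref{EqnEnd} and \eqref{EqnLoop} give $\sigma\leq\sigma/2+(2n+1)T$. So $\sigma\leq(4n+2)T<M$, a contradiction. Hence $M<54n^4$, and part (a) is proved.

If $p>72\ell^2$, the hypothesis of Proposition~\ref{PropLift} holds by \eqref{EqnPerimeter}. If $p>162n^4$, it holds because $3M\leq162n^4-3<q$. This proves part (b).\qed

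\begin{remark}\label{RemSharp}
For $p>8\ell$, the simple Lie algebra $\Lie_p(\SO_{2\ell+1})=L_2\oplus L_6\oplus\cdots\oplus L_{4\ell-2}$ has $n=\ell$ and a summand of size $4\ell-2$. So any bound in part (a) grows at least linearly. Some condition on $p$ is needed in part (b). In $\Lie_{37}(E_8)=L_2\oplus L_{22}$ the component $L_{22}\otimes L_{22}\to L_{22}$ of the bracket is non-zero \cite[\S4]{Ne}, whereas $L_{22}$ would be odd in a small lift.
\end{remark}

\section{Non-zero Killing form and linear reductivity}\label{SecKilling}

We first describe the modular simple Lie superalgebras with non-zero Killing form. For Lie algebras this is classical \cite{Se}. The proof below is a standard deformation argument, included for lack of a reference in the super case.

\begin{prop}\label{PropKilling}
Let $\fs$ be a finite-dimensional simple Lie superalgebra over $\bk$ with non-zero Killing form $\kappa$. Then $G=\Aut(\fs)^\circ$ is reductive with Lie algebra $\fs_{\bar0}$. Either $\fs=\Lie(G)$ with $G$ simple, or $\fs$ is one of $\fsl(a|b)$ with $p\nmid a-b$, $\fosp(a|2b)$, $G(3)$ and $F(4)$, with $G$ the image of the usual even group.
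\end{prop}

\begin{proof}
The form $\kappa$ is non-degenerate because $\fs$ is simple. Let $\Omega$ be the corresponding Casimir operator on $\fs$. Computing the supertrace in dual bases gives $\kappa(x,y)=\kappa(x,\Omega y)$, so $\Omega=\mathrm{id}$. Whitehead's homotopy then shows that $H^i(\fs,\fs)=0$ for $i\leq3$.

Let $\cO$ be the ring of Witt vectors of $\bk$. Since $H^3(\fs,\fs)=0$, the bracket lifts successively to each $\cO/p^j$. So $\fs$ lifts to a Lie superalgebra $\fS$ which is free over $\cO$. The geometric generic fibre of $\fS$ has non-degenerate Killing form. It is simple, since a proper non-zero ideal could be saturated and reduced to give one in $\fs$. By \cite[\S2.4]{Kac}, it is a simple Lie algebra or one of $\fsl(a|b)$ with $a\neq b$, $\fosp(a|2b)$ with $a\neq2b+2$, $G(3)$ and $F(4)$.

The obstructions to lifting automorphisms lie in $H^2(\fs,\fs)=0$, so the group scheme $\Aut(\fS)$ is smooth over $\cO$. Since $H^0(\fs,\fs)=H^1(\fs,\fs)=0$, we have $\Lie(G)=\fs_{\bar0}$. The unipotent radical of $G$ acts trivially on the composition factors of $\fs$, so its Lie algebra lies in the kernel of $\kappa$. Hence $G$ is reductive, and the same holds on the generic fibre. By \cite[Proposition~3.1.3]{Co}, $\Aut(\fS)^\circ$ is then a reductive group scheme, and it is split because $\cO$ is strictly henselian. So the root datum of $G$ and the character of $\fs_{\bar1}$ are the same as in characteristic zero. This finishes the proof if $\fs_{\bar1}=0$.

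Otherwise, the odd part in characteristic zero is either irreducible, or a sum of two dual irreducibles with different central characters. These irreducibles are external tensor products of natural modules of classical groups, their duals, the spin module of $B_3$ and the $7$-dimensional module of $G_2$. All of them remain irreducible for $p\geq5$. So $\fs_{\bar1}$ is the standard $G$-module, and its invariant skew-symmetric forms make up a line.

Let $\fs'$ be the standard Lie superalgebra on $\Lie(G)\oplus\fs_{\bar1}$, which in type $A$ means $\mathfrak{pgl}(a|b)$. The Killing forms of $\fs$ and $\fs'$ agree on $\Lie(G)$ and are proportional on $\fs_{\bar1}$. In both superalgebras, the bracket of odd elements $x,y$ is determined by $\kappa([x,y],g)=\kappa(x,[y,g])$ for $g\in\Lie(G)$. So the two brackets on $\fs_{\bar1}$ are non-zero and proportional, and rescaling $\fs_{\bar1}$ gives $\fs\cong\fs'$. Finally, $\mathfrak{pgl}(a|b)$ can only be simple if $p\nmid a-b$, and then it is isomorphic to $\fsl(a|b)$.
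\end{proof}

\subsection{Proof of Theorem~\ref{ThmList}(a)} Write $\fg=F(\fs)$ as in Theorem~\ref{ThmMain}(b). The functor $F$ preserves Killing forms, so Proposition~\ref{PropKilling} applies to $\fs$. There is nothing more to prove if $\fs$ is a Lie algebra, $G(3)$ or $F(4)$.

In the remaining cases $\fs$ is $\fsl(E)$ or $\fosp(E)$ for a super vector space $E$ with $\dim E\geq3$ and $E_{\bar1}\neq0$. As $\SL_2$ is simply connected, its action on $\fs$ comes from an action on $E$. The highest weight of $E$ is at most that of $\fs$, so $E$ is small. Hence $\fg$ is $\fsl(X)$ or $\fso(X)$, where $X=F(E)$.

Let $E'$ be the purely even module obtained from $E$ by replacing each odd summand $V_m$ by $V_{q-m}$. Then $F(E')\cong X$ and $\dim E'>4$. In the first case $\dim E'\equiv\operatorname{sdim}E\not\equiv0$ modulo $p$. So $\fsl(E')$ is a summand of $E'\otimes E'^*$, and its image is $\fsl(X)$. In the second case, the non-degenerate symmetric form on $X$ lifts to $E'$, because $F$ is fully faithful on even modules with weights at most $q$. Then $\fso(E')=\Lambda^2E'$ is tilting, with image $\fso(X)$. Thus $\fg\cong\Lie_p(G,\phi)$ with $G=\SL(E')$ or $G=\SO(E')$.\qed

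\subsection{Linearly reductive Lie algebras} A Lie algebra in $\Ver_p^+$ is \textbf{linearly reductive} if its category of finite length modules is semisimple. Examples are the $\Lie_p(G)$ for $p$ greater than the Coxeter number of $G$, see \cite[\S3]{CEN} and \cite[\S4]{EH}. We use the following results of Etingof and Hu \cite[Theorem~1.1 and \S2]{EH}, translated to our indexing. If $\fg=\bigoplus_jL_{m_j}$ is linearly reductive, then:
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} no $m_j$ is zero;
\item\label{E2} the Chevalley-Eilenberg cohomology $H^\bullet(\fg)$ is isomorphic to $(\Lambda^\bullet\fg^*)^\fg$, and it is an ordinary graded vector space with Poincar\'e polynomial $\prod_j(1+t^{m_j+1})$;
\item\label{E3} $H^\bullet(\fg,X)=0$ for every simple module $X$ with non-zero action.
\end{enumerate}

\begin{lemma}\label{LemReductive}
A simple linearly reductive Lie algebra $\fg$ in $\Ver_p^+$ has exactly one summand $L_2$, and its Killing form is non-zero.
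\end{lemma}

\begin{proof}
By \ref{E3}, all derivations of $\fg$ are inner. The canonical action of $L_2$ is by derivations, and it is non-zero by \ref{E1}. Hence $L_2\prec\fg$. By \ref{E2}, we have $H^1(\fg)=H^2(\fg)=0$, and the multiplicity of $L_2$ is the dimension of the space $(\Lambda^3\fg^*)^\fg$ of invariant $3$-forms.

We now follow a classical argument of Koszul, written in element notation. Let $\eta\neq0$ be an invariant $3$-form. It is closed, so by Cartan's formula $x\mapsto\eta(x,-,-)$ is a module morphism from $\fg$ to the $2$-cocycles. The differential identifies $\fg^*$ with the $2$-cocycles. Therefore $\eta(x,y,z)=b(x,[y,z])$ for an invariant bilinear form $b$. On a simple Lie algebra, a non-zero invariant form is symmetric, non-degenerate and unique up to a scalar \cite[\S4]{ACEOPS}. So $\eta$ spans $(\Lambda^3\fg^*)^\fg$, and $L_2$ has multiplicity one.

The form $b$ induces a non-degenerate invariant pairing on $\Lambda^3\fg^*$. This module is semisimple, so the pairing is non-degenerate on its invariants, that is, $\langle\eta,\eta\rangle\neq0$. Up to a non-zero constant, $\langle\eta,\eta\rangle$ is the contraction of the Killing form with $b^{-1}$. Hence the Killing form is non-zero.
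\end{proof}

\subsection{Proof of Theorem~\ref{ThmList}(b)} Write $\fg=F(\fs)$ as in Theorem~\ref{ThmMain}(b). By Lemma~\ref{LemReductive}, Proposition~\ref{PropKilling} applies, and the action is given by a morphism $\phi:\SL_2\to G$. The weights of $\fs_{\bar0}=\Lie(G)$ are even, and this module has no summand $V_0$ and exactly one summand $V_2$. Its zero weight space contains a Cartan subalgebra, so the rank $r$ of $G$ is at most $\ell$. In particular, $p$ is very good for $G$.

A central torus of $G$ would contribute a summand $V_0$. Each simple factor contributes $V_0$ or $V_2$, according to whether the projection of $d\phi$ to it is zero or not. Thus $G$ is simple, and $\fs$ is either $\fosp(1|2b)$ or $\Lie(G)$.

Suppose $\fs=\fosp(1|2b)$. Each summand $V_m$ of the natural module of $\Sp_{2b}$ contributes $\mathrm{Sym}^2V_m$ to $\fs_{\bar0}$. This contains $V_0$ if $m$ is even and $V_2$ if $m$ is odd. So the natural module is $V_{2b-1}$, and by \cite[\S3]{Ne},
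\[\fg\cong\fso(L_0\oplus L_{p-1-2b})\cong\Lie_p(\SO_{p+1-2b}).\]

Now suppose $\fs=\Lie(G)$, and let $h$ be the Coxeter number. We first bound the weights by Dynkin's argument. Write $\fs_j$ for the weight spaces, and choose a Borel subalgebra, with nilradical $\mathfrak n$, such that all simple roots have non-negative weight. For $j>2$ we have $\fs_j=[e,\fs_{j-2}]\subseteq[\mathfrak n,\mathfrak n]$. So the simple roots have weight at most $2$, and all weights of $\fs$ are at most $2h-2$.

In every type $h\leq15r/4$. Hence
\[2h(2h-2)<57\ell^2<q.\]
The terms $\Lambda^i\fs^*$ of the Chevalley-Eilenberg complex with $i\leq2h$ therefore have weights below $q$, and $F$ is exact on such modules. This gives $H^i(\fg)\cong F(H^i(\fs))$ for $i\leq2h-1$. The Lie algebra $\fsl_2$ acts trivially on $H^i(\fs)$, and so does $\SL_2$ because the weights are below $q$. Thus
\[\dim H^i(\fg)=\dim H^i(\fs)\quad\text{for }i\leq2h-1.\]

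The same reasoning applies to a principal morphism, whose restriction $\Lie_p(G)$ is linearly reductive of length $r$. So the Poincar\'e polynomials of $\fg$ and $\Lie_p(G)$ agree modulo $t^{2h}$. By \ref{E2}, both are products of factors $1+t^{m+1}$ with $m+1<2h$. Comparing lowest degree factors in turn, they have the same factors, and so $\ell=r$. A non-trivial unipotent element of $\phi(\SL_2)$ fixes exactly one line in each summand of $\fs$. Its centraliser thus has dimension at most $r$, so it is regular and $\phi$ is principal.\qed

\section{Large characteristic and length 4}\label{SecLarge}

\subsection{Proof of Theorem~\ref{ThmList}(c)} By \cite{Kac}, there are finitely many complex simple Lie superalgebras of each dimension, apart from the family $D(2,1;\alpha)$. Each admits finitely many conjugacy classes of $\SL_2$-actions. Using split forms, we fix models of all these pairs over $\mathbb Q$, or over $\mathbb Q[\alpha]$ for the family.

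For any one pair with $\ell$ irreducible summands, the reduction modulo a large prime is simple and small. Its image in $\Ver_p$ is then simple of length $\ell$. By Theorem~\ref{ThmMain}(a), the weights of the pair are less than $36\ell^2$. So there are only finitely many such pairs, counting each action on the family $D(2,1;\alpha)$ once. For large $p$, all of them give simple Lie algebras of length $\ell$.

Conversely, by Theorem~\ref{ThmMain}, for large $p$ every simple Lie algebra of length $\ell$ comes from a simple equivariant bracket on a supermodule $E$ which is a sum of $\ell$ modules $V_m$ with $m<36\ell^2$. There are finitely many $E$, and on each of them $\fsl_2$ acts by integer matrices. For large $p$, a map $E\otimes E\to E$ or $E\to E$ is $\SL_2$-equivariant if and only if it is $\fsl_2$-equivariant. Consider the assertion that every simple equivariant Lie bracket on $E$ is equivariantly isomorphic to one of our models. This is a first-order sentence in the language of fields, and it holds over $\mathbb C$. By the Lefschetz principle it holds over all algebraically closed fields of sufficiently large characteristic.\qed

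\begin{corollary}\label{CorNonBased}
For fixed $\ell$ and sufficiently large $p$, every non-based simple Lie algebra of length at most $\ell$ in $\Ver_p$ is one of three restrictions of $\fpsl(2|2)$. These have lengths $5$, $8$ and $10$.
\end{corollary}

\begin{proof}
By \cite[Proposition~5.1.2]{Kac}, the outer derivations of a complex simple Lie superalgebra form a solvable superalgebra, except for $\fpsl(2|2)$, where they form $\fsl_2$. So only $\fpsl(2|2)$ has $\SL_2$-actions which are not inner. The identity component of its automorphism group is a quotient of $\SL_2^3$, with the third factor outer. The even part is the sum of the adjoint modules of the first two factors, which are swapped by an automorphism. The odd part is $V_1\boxtimes V_1\boxtimes V_1$.

A non-inner action is non-trivial on the third factor, and on two, one or none of the others. The numbers of summands are then $2+3$, $4+4$ and $6+4$. The result follows from Theorems~\ref{ThmMain}(b) and~\ref{ThmList}(c).
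\end{proof}

\begin{corollary}\label{CorLength4}
For sufficiently large $p$, there are exactly twelve simple Lie algebras of length $4$ in $\Ver_p$. They are the restrictions of:
\begin{enumerate}
\item $A_4$, $B_4$, $C_4$, $D_4$ and $F_4$ along a principal $\fsl_2$;
\item $A_2$, $B_2$ and $G_2$ along a subregular $\fsl_2$;
\item $\fosp(1|6)$, $\fosp(2|2)$, $\fosp(3|2)$ and $\fpsq(3)$ along a principal $\fsl_2$ of the even part.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{ThmList}(c) and Corollary~\ref{CorNonBased}, we must list the complex simple Lie superalgebras $\fs$ with an inner action having four summands. In a reductive Lie algebra of rank $r$, the number of summands is the dimension of a nilpotent centraliser. It is at least $r$, has the same parity as $r$, and equals $r$ only in the principal case. In a simple Lie algebra it equals $r+2$ only in the subregular case. This gives (1) and (2) when $\fs_{\bar1}=0$.

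The Cartan type superalgebras which are not classical are $W(m)$ for $m\geq3$, $S(m)$ and $\tilde S(m)$ for $m\geq4$, and $H(m)$ for $m\geq5$. The standard filtration of each has at least four non-zero quotients. The quotient of degree zero is reductive of rank at least $2$, so there are at least five summands.

Let $\fs$ be classical with $\fs_{\bar1}\neq0$. Then $\fs_{\bar0}$ is reductive and has at most three summands, so its rank $r$ is at most $3$. If $r=1$, then $\fs=\fosp(1|2)$, which has two or five summands. If $r=2$ or $r=3$, the action on $\fs_{\bar0}$ is principal.

For $r=2$, the superalgebras are $\fosp(1|4)$, $\fosp(2|2)$, $\fosp(3|2)$, $\fpsq(3)$, $P(2)$ and $\fpsl(2|2)$. Their odd parts have $1,2,2,2,3,4$ summands respectively, and we need exactly two. For $r=3$, they are $\fosp(1|6)$, $\fosp(2|4)$, $\fosp(3|4)$, $\fosp(5|2)$, $\fsl(3|1)$, $D(2,1;\alpha)$, $G(3)$, $P(3)$ and $\fpsq(4)$. Here the odd part must be irreducible under $\fsl_2$, which happens only for $\fosp(1|6)$. This gives (3).

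The twelve restrictions are pairwise non-isomorphic by the uniqueness in Theorem~\ref{ThmMain}(b).
\end{proof}

These are entries (1)--(6), (11)--(15) and (19) of the list in \cite[\S6]{Ne}, which are exactly the entries not attached to a single prime.

\begin{thebibliography}{ACEOPS}

\bibitem[ACEOPS]{ACEOPS} I.~Angiono, A.~Czenky, P.~Etingof, V.~Ostrik, J.~Plavnik and G.~Sanmarco, \emph{Lie algebras in symmetric tensor categories}, arXiv:2610.27492.

\bibitem[Co]{Co} B.~Conrad, \emph{Reductive group schemes}, in Autour des sch\'emas en groupes I, Panor. Synth\`eses 42/43, Soc. Math. France, 2014.

\bibitem[CEN]{CEN} K.~Coulembier, P.~Etingof and J.~Newton, \emph{Finite symmetric algebras in tensor categories and Verlinde categories of algebraic groups}, arXiv:2502.10598.

\bibitem[CEO1]{CEO1} K.~Coulembier, P.~Etingof and V.~Ostrik, \emph{On Frobenius exact symmetric tensor categories}, Ann. of Math. 197 (2023).

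\bibitem[CEO2]{CEO2} K.~Coulembier, P.~Etingof and V.~Ostrik, \emph{Asymptotic properties of tensor powers in symmetric tensor categories}, arXiv:2301.09804.

\bibitem[DP]{DP} C.~De Concini and C.~Procesi, \emph{A characteristic free approach to invariant theory}, Adv. Math. 21 (1976), 330--354.

\bibitem[DS]{DS} D.~Donoho and P.~Stark, \emph{Uncertainty principles and signal recovery}, SIAM J. Appl. Math. 49 (1989), 906--931.

\bibitem[EH]{EH} P.~Etingof and S.~Hu, \emph{Chevalley-Eilenberg cohomology of linearly reductive Lie algebras in the Verlinde category}, arXiv:2608.01576.

\bibitem[GZ]{GZ} Ya.~Granovskii and A.~Zhedanov, \emph{Nature of the symmetry group of the $6j$-symbol}, Sov. Phys. JETP 67 (1988), 1982--1985.

\bibitem[Kac]{Kac} V.~Kac, \emph{Lie superalgebras}, Adv. Math. 26 (1977), 8--96.

\bibitem[Kan]{Kan} A.~Kannan, \emph{New constructions of exceptional simple Lie superalgebras with integer Cartan matrix in characteristics 3 and 5 via tensor categories}, arXiv:2108.05847.

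\bibitem[Ne]{Ne} J.~Newton, \emph{Small Lie algebras in the Verlinde category}, arXiv:2608.10585.

\bibitem[Se]{Se} G.~Seligman, \emph{Modular Lie algebras}, Springer, 1967.

\bibitem[Ve]{Ve} S.~Venkatesh, \emph{Harish-Chandra pairs and affine algebraic group schemes in the Verlinde category in positive characteristic}, Int. Math. Res. Not. (2023).

\end{thebibliography}

\end{document}
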